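\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbf H}
\newcommand{\CC}{\mathbf C}
\newcommand{\BB}{\mathbf B}
\newcommand{\eq}{\mathbf e_q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\balpha}{\bm\alpha}
\newcommand{\bbeta}{\bm\beta}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\mand}{\qquad\text{and}\qquad}
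\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Very short bilinear sums of Sali\'e sums]{Very short bilinear sums of Sali\'e sums and modular square roots of small shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Type-II sums of Sali\'e sums modulo a prime $q$, with arbitrary weights, have cancellation as soon as both variables run over intervals of length $q^\varepsilon$, wherever these intervals lie. The saving exceeds every power of $\log q$. Earlier bounds required the product of the lengths to exceed $q^{1/2}$. The result extends to sparse subsets of intervals, with an optimal density exponent. We apply it to modular square roots of shifted primes of size $q^\varepsilon$. The proof combines an approximate duality theorem for $\F_q$ with a determinant method in a growing number of variables.
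\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Throughout, $q$ is a large prime, $\F_q$ is identified with $\{0,\ldots,q-1\}$, and $\eq(z)=\exp(2\pi iz/q)$. For $t\in\F_q^*$, the \emph{Sali\'e sum} has the evaluation
\[
\sum_{z\in\F_q^*}\left(\frac zq\right)\eq(tz+z^{-1})=\varepsilon_q q^{1/2}\sum_{x^2=t}\eq(2x),
\]
where $\varepsilon_q\in\{1,i\}$ depends only on $q$, see~\cite[Lemma~12.4]{IwKow}. Bilinear sums of Sali\'e sums therefore govern the distribution of modular square roots. The basic question is how short the two variables can be before cancellation is lost.

Improving on Dunn, Kerr, Shparlinski and Zaharescu~\cite{DKSZ}, Kerr, Shkredov, Shparlinski and Zaharescu~\cite[Corollary~2.1]{KSSZ} have shown that for $a,\lambda\in\F_q^*$, weights bounded by $1$ and dyadic ranges $m\sim M$, $n\sim N$ with $M,N\le q/2$,
\begin{equation}\label{eq:KSSZ}
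\begin{split}
\biggl|\sum_{m\sim M}\sum_{n\sim N}&\alpha_m\beta_n\sum_{x^2=amn}\eq(\lambda x)\biggr|\\
&\le q^{1/8+o(1)}(MN)^{3/4}\left(\frac{M^{3/16}}{q^{1/16}}+1\right)\left(\frac{N^{3/16}}{q^{1/16}}+1\right).
\end{split}
\end{equation}
This is trivial for $MN\le q^{1/2}$. It rests on a bound for the additive energy of square roots which is already optimal for lengths up to $q^{1/3}$, so that argument cannot go below $M=N=q^{1/4}$. Related sums arise in the work of Baier~\cite{Bai} on the large sieve with square moduli.

Less is known in the presence of additive shifts. Shparlinski and Xiao~\cite{ShXi} have studied the sums
\begin{align*}
W_{a,b,\lambda}(\balpha,\bbeta;M,N)&=\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\sum_{x^2=amn+b}\eq(\lambda x),\\
S_{a,b,\lambda}(P)&=\sum_{p\le P}\ \sum_{x^2=ap+b}\eq(\lambda x),
\end{align*}
where $p$ runs over primes. They obtain power savings for $M\ge q^{1/2+\varepsilon}$, $N\ge q^\varepsilon$ and for $P\ge q^{3/4+\varepsilon}$, respectively.

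Here we show that the sums in~\eqref{eq:KSSZ} have cancellation for all $M,N\ge q^\varepsilon$, even if $m$ and $n$ are shifted arbitrarily. It follows that for every $a$ and $b$ the sums of~\cite{ShXi} also have cancellation at length $q^\varepsilon$, outside a thin set of $\lambda$.

\subsection{Set-up}
A \emph{progression of length $M$}, where $M\le q$, is a set $\{am+b:~1\le m\le M\}\subseteq\F_q$ with $a\ne0$. For $\cM,\cN\subseteq\F_q$, complex weights $\balpha=(\alpha_m)_{m\in\cM}$, $\bbeta=(\beta_n)_{n\in\cN}$ and $\lambda\in\F_q^*$, we put
\[
W_\lambda(\balpha,\bbeta;\cM,\cN)=\sum_{m\in\cM}\sum_{n\in\cN}\alpha_m\beta_n\sum_{\substack{x\in\F_q\\x^2=mn}}\eq(\lambda x).
\]
The \emph{discrepancy} of a multiset $\cR$ of elements of $\F_q$ is
\[
\mathfrak D(\cR)=\sup_{0\le H\le q}\left|\#(\cR\cap[0,H))-\frac Hq\#\cR\right|.
\]
We write
\[
L=\log q\mand\Delta_c=\exp\bigl(-\exp\bigl((\log\log q)^c\bigr)\bigr).
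\]
For fixed $0<c<1$, the quantity $\Delta_c^{-1}$ is $q^{o(1)}$ but grows faster than any power of $\log q$.

The constants implied by $O$ and $\ll$, and the meaning of ``$q$ is large'', may depend only on the fixed parameters $\varepsilon$, $\eta$ and $c$. In expressions $O(\eta)$ the constant is absolute. We use $\|z\|$ for the distance from $z\in\R$ to $\Z$ and $|\vec v|$ for Euclidean length. The symbol $\E$ denotes an expectation or a mean value over a finite set.

\section{Main results}

\subsection{Bounds of bilinear sums}

\begin{thm}\label{thm:main}
For any $\varepsilon>0$ there is $c>0$ with the following property. Suppose that $\cM,\cN\subseteq\F_q$ lie in progressions of lengths $M$ and $N$, respectively, and that
\begin{equation}\label{eq:density}
\#\cM\ge M^{1/2}q^\varepsilon\mand\#\cN\ge N^{1/2}q^\varepsilon.
\end{equation}
Then, uniformly over $\lambda\in\F_q^*$ and complex weights $\balpha$ and $\bbeta$,
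\[
W_\lambda(\balpha,\bbeta;\cM,\cN)\ll\|\balpha\|_2\|\bbeta\|_2(\#\cM\,\#\cN)^{1/2}\Delta_c.
\]
\end{thm}

For full intervals we obtain the following.

\begin{cor}\label{cor:intervals}
For any $\varepsilon>0$ there is $c>0$ such that for $q^\varepsilon\le M,N\le q$ and $|\alpha_m|,|\beta_n|\le1$ we have
\[
\sum_{m\le M}\sum_{n\le N}\alpha_m\beta_n\sum_{x^2=a(m+b_1)(n+b_2)}\eq(\lambda x)\ll MN\Delta_c,
\]
uniformly over $a,\lambda\in\F_q^*$ and $b_1,b_2\in\F_q$.
\end{cor}

\begin{rem}
The exponent $1/2$ in~\eqref{eq:density} is optimal. If $\cM$ and $\cN$ consist of the perfect squares up to $M$ and $N$, where $MN\le q^2/100$, then for $\lambda=1$ every inner sum exceeds $1$.
\end{rem}

\subsection{Shifted sums and modular square roots of shifted primes}
Since $\F_q$ is itself a progression, one of the sets in Theorem~\ref{thm:main} can be any set of size at least $q^{1/2+\varepsilon}$. This has the following consequence for the sums of~\cite{ShXi}.

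\begin{cor}\label{cor:freq}
For any $\varepsilon>0$ there is $c>0$ with the following property. Let $a\in\F_q^*$, $b\in\F_q$ and $|\alpha_m|,|\beta_n|\le1$, and let $MN$ and $P$ lie in $[q^\varepsilon,q]$. Then for all but $O(q^{1/2+\varepsilon})$ values of $\lambda\in\F_q$ we have
\[
W_{a,b,\lambda}(\balpha,\bbeta;M,N)\ll MN\Delta_c\mand S_{a,b,\lambda}(P)\ll\pi(P)\Delta_c.
\]
\end{cor}

For comparison, the Parseval identity allows $q^{1+o(1)}/P$ exceptions in the second bound.

\begin{cor}\label{cor:primes}
For any $\varepsilon>0$ there is $c>0$ such that the following holds for all $b\in\F_q$ and $q^\varepsilon\le P\le q$.
\begin{itemize}
\item[(i)] In any progression of length $A$, for all but $O(A^{1/2}q^\varepsilon)$ elements $a$, the multiset of solutions to $x^2=a(p+b)$ with $p\le P$ has discrepancy $O(\pi(P)\Delta_c)$.
\item[(ii)] The multiset of solutions to $x^2=(p_1+b)(p_2+b)$ with primes $p_1,p_2\le P$ has at least $\pi(P)^2$ elements and discrepancy $O(\pi(P)^2\Delta_c)$.
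\end{itemize}
\end{cor}

\begin{rem}
Our saving is not a power of $q$, so the bounds of~\cite{KSSZ,ShXi} remain stronger where they give one. We also do not remove the exceptional set in Corollary~\ref{cor:freq}. Thus the range $P\ge q^{3/4+\varepsilon}$ of~\cite{ShXi} for an individual triple $(a,b,\lambda)$ is not improved.
\end{rem}

\subsection{Our approach}
Theorem~\ref{thm:main} follows from two independent statements. Say that sets $\cX,\cY\subseteq\F_q$ admit a \emph{lift of dimension $d$} if there are $x_0,y_0\in\F_q$ and vectors $\vec u_x,\vec v_y\in\R^d$ of length at most $L^{1/4}$ with
\[
\vec u_x\cdot\vec v_y\equiv\frac{(x-x_0)(y-y_0)}q\pmod1,\qquad x\in\cX,\ y\in\cY.
\]
The first statement is an inverse theorem for arbitrary sets.

\begin{thm}\label{thm:duality}
For any $\eta>0$ there is $c\in(0,1)$ such that the following holds for large $q$. If nonempty sets $\cX,\cY\subseteq\F_q$ and weights $|\alpha_x|,|\beta_y|\le1$ satisfy
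\[
\biggl|\sum_{x\in\cX}\sum_{y\in\cY}\alpha_x\beta_y\eq(xy)\biggr|\ge\Delta_c\,\#\cX\,\#\cY,
\]
then some subsets of $\cX$ and $\cY$, of relative density at least $q^{-\eta}$, admit a lift of dimension at most $L/(\log L)^c$.
\end{thm}

The second says that large sets of square roots have no such lifts.

\begin{thm}\label{thm:roots}
Fix $\varepsilon,c>0$ and let $q$ be large. Suppose that $\cX,\cY\subseteq\F_q$ admit a lift of dimension at most $L/(\log L)^c$, and that $\{x^2:~x\in\cX\}$ and $\{y^2:~y\in\cY\}$ lie in progressions of lengths $M$ and $N$. Then
\[
\#\cX\le M^{1/2}q^\varepsilon\qquad\text{or}\qquad\#\cY\le N^{1/2}q^\varepsilon.
\]
\end{thm}

Theorem~\ref{thm:duality} is an analogue for $\F_q$ of the \emph{approximate duality} in $\F_2^n$ introduced by Ben-Sasson and Ron-Zewi~\cite{BR}, see also~\cite{BLR,LEE}. To prove it we minimise an entropy functional and test the minimiser against sums and fibres. This idea is due to Gowers, Green, Manners and Tao~\cite{GGMT}, and Raghavan~\cite{Rag} has used entropy methods for related questions in general abelian groups. We then apply the reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RSD}.

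The proof of Theorem~\ref{thm:roots} uses the determinant method of Bombieri and Pila~\cite{BP}, with an auxiliary prime as in Heath-Brown~\cite{HB}. The quadratic congruence enters as in the method of Coppersmith~\cite{Cop}, whose adelic interpretation is discussed in~\cite{CHHS}. Since the number of variables is almost $\log q$, we can lose only a factor exponential in the dimension. The transference theorem of Balla\"y~\cite{Bal} is precise enough for this.

\section{Proof of Theorem~\ref{thm:duality}}

\subsection{Preliminaries}
Let $\HH$ denote the Shannon entropy, and put $\widehat U(v)=\E\,\eq(vU)$ for a random variable $U\in\F_q$. For independent random variables $A,B,C\in\F_q$ we have $\HH(A)\le\HH(A+B)\le L$ and
\begin{align}
\HH(A+B+C)+\HH(B)&\le\HH(A+B)+\HH(B+C),\label{eq:KV}\\
\HH(A-C)+\HH(B)&\le\HH(A+B)+\HH(B+C).\label{eq:Ruzsa}
\end{align}
These are the inequalities of Kaimanovich--Vershik and of Ruzsa, see~\cite{GGMT}. For a random vector $\vec U=(U_1,\ldots,U_n)$ we put
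\[
\CC(\vec U)=\sum_{i=1}^n\HH(U_i)-\HH(\vec U)\ge0.
\]
This is the Kullback--Leibler divergence of $\vec U$ from the product of its marginals. It does not increase if the coordinates are split into blocks and each block is replaced by its sum. By the Pinsker inequality, $\vec U$ is within $\CC(\vec U)^{1/2}$ of that product in total variation. We also recall that two distributions on $\F_q$ at distance $o(1)$ in total variation have entropies differing by $o(L)$.

\begin{lem}\label{lem:fibre}
Let $U,U',R,R'$ be independent, where $U'$ is a copy of $U$ and $R'$ is a copy of $R$. Then
\[
\HH(U+U'+R)+\HH(U+R\mid U+U')\le2\HH(U+R)+\HH(R-R')-\HH(R).
\]
\end{lem}

\begin{proof}
By subadditivity and~\eqref{eq:KV}, the entropy of the pair $(U+R,\,U'+R'-R)$ is at most the right-hand side. This entropy equals
\[
\HH(U+U'+R')+\HH(U+R\mid U+U'+R').
\]
Conditioning the last term also on $R'$ can only decrease it, and gives the left-hand side.
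\end{proof}

\subsection{Almost constant characters}
For nonempty $\cX\subseteq\F_q$, let $Q_k(\cX)$ be the largest probability with which a sum of $k$ independent uniformly chosen elements of $\cX$ takes a given value. Thus $1/q\le Q_k(\cX)\le1$.

\begin{lem}\label{lem:boost}
For any $\eta>0$ there is $c_1\in(0,1)$ with the following property. Let $q$ be large and put
\begin{equation}\label{eq:Tk}
J_0=\lfloor(\log L)^{c_1}\rfloor,\qquad T=2^{J_0},\qquad k=\lceil L/T\rceil.
\end{equation}
For any nonempty $\cX\subseteq\F_q$ there are $\cX'\subseteq\cX$, $\cV\subseteq\F_q$ and $x_0\in\F_q$ with
\[
\#\cX'\ge q^{-\eta}\#\cX\mand\#\cV\ge q^{1-\eta}Q_k(\cX),
\]
such that every row and every column of the matrix
\[
\left(\|v(x-x_0)/q\|^2\right)_{x\in\cX',\,v\in\cV}
\]
has mean value at most $1/T$.
\end{lem}

\begin{proof}
We may assume $\eta\le1/5$, and it suffices to obtain $O(\eta)$ in place of $\eta$. Put
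\[
i_0=\lceil\eta^{-2}\rceil,\qquad c_1=3^{-i_0-1},\qquad G=-\log Q_k(\cX)\le L.
\]

\emph{Step 1: conditioning.} We begin with a standard device for removing correlations, compare~\cite{RT}. Let $(X_1,\ldots,X_k)$ be uniform on the tuples in $\cX^k$ whose sum is a fixed most popular value. By symmetry, the numbers
\[
h_j=\log\#\cX-\HH(X_{j+1}\mid X_1,\ldots,X_j),\qquad0\le j<k,
\]
are nonnegative and nondecreasing, and their sum is $G$. Hence $h_j\le2T$ for $j\le k/2$. With $s=\lfloor L^{1/10}\rfloor$, there is therefore $j\le k/2-s$ such that $h_{j+s}-h_j\ll sT/k$.

Condition on $X_1,\ldots,X_j$. The nonnegative quantities
\[
\CC(X_{j+1},\ldots,X_k),\qquad\log\#\cX-\HH(X_{j+1}),\qquad\CC(X_{j+1},\ldots,X_{j+s})
\]
then have expectations at most $G$, $2T$ and $s(h_{j+s}-h_j)\le L^{-1/2}$, respectively. By the Markov inequality, the first is at most $G+\eta L$ with probability at least $\eta/2$. The other two are at most $\eta L$ and $L^{-1/4}$ with probability $1-o(1)$. Fix values of $X_1,\ldots,X_j$ for which all three bounds hold.

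The variables $X_{j+1},\ldots,X_k$ are now exchangeable and have a constant sum, and any $s$ of them are within $o(1)$ of being independent. Let $Z$ have their common distribution. It is supported on $\cX$ and
\begin{equation}\label{eq:HZ}
\HH(Z)\ge\log\#\cX-\eta L.
\end{equation}

\emph{Step 2: a reference variable.} Let $Z_b$ be the sum of $b$ independent copies of $Z$. Since $\HH(Z_b)$ is nondecreasing and at most $L$, there is $J=J_0^{3^i}$ with $0\le i<i_0$ such that
\[
\HH(Z_{2^{J^3}})-\HH(Z_{2^J})\le\eta^2L.
\]
Note that $J_0\le J\le(\log L)^{1/3}$. Next, there is $u$ with $J<u<J^3$ and $\HH(Z_{2^{u+1}})-\HH(Z_{2^u})\le2L/J^3$. Let $R$ and $R'$ be copies of $Z_{2^u}$, independent of each other and of everything else. By~\eqref{eq:Ruzsa},
\begin{equation}\label{eq:R}
\HH(R-R')-\HH(R)\le4L/J^3.
\end{equation}
For a random vector $\vec U\in\F_q^n$ define
\begin{equation}\label{eq:B}
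\begin{split}
\BB(\vec U)&=\frac1n\biggl(\sum_{i=1}^n\HH(U_i+R)-\HH(\vec U)\biggr)\\
&=\frac1n\sum_{i=1}^n\bigl(\HH(U_i+R)-\HH(U_i)\bigr)+\frac{\CC(\vec U)}n\ge0.
\end{split}
\end{equation}

Split $X_{j+1},\ldots,X_k$ into $n_0=\lfloor(k-j)/2^J\rfloor\ge L/4^{J+1}$ blocks with lengths in $[2^J,2^{J+1}]$, and let $\vec U^{(0)}$ be the vector of block sums. As $2^{J+1}\le s$, the sum of a block of length $b$ is within $o(1)$ of $Z_b$ in total variation. Moreover $\HH(Z_b+R)-\HH(Z_b)\le\eta^2L$ by the choice of $J$. Hence
\begin{equation}\label{eq:initial}
\CC(\vec U^{(0)})\le G+\eta L\mand\BB(\vec U^{(0)})\le2\eta^2L.
\end{equation}

\emph{Step 3: minimisation.} Put $\psi(t)=t+\eta(1-e^{-t})$ and $\kappa=\eta/(4J)$. Consider all random vectors $\vec U\in\F_q^n$ with constant coordinate sum, where $n=2^\nu n_0$ and $0\le\nu\le4J$. By compactness, one of them minimises
\[
\Phi(\vec U)=\psi\left(\frac{\CC(\vec U)}L\right)+\frac{\BB(\vec U)}{\eta L}-\kappa\nu.
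\]
Comparing it with $\vec U^{(0)}$ and using~\eqref{eq:initial}, we see that this minimiser satisfies
\begin{equation}\label{eq:minimiser}
\CC(\vec U)\le G+5\eta L\le2L\mand\BB(\vec U)\le2\eta L.
\end{equation}

We claim that $\nu=4J$. Let $\vec U'$ be an independent copy of $\vec U$. Put $\vec U^+=\vec U+\vec U'$, and let $\vec U^-$ be $\vec U$ conditioned on the value of $\vec U^+$. Both have constant coordinate sums. Averaging over the value of $\vec U^+$, we have
\[
\HH(\vec U^+)+\E\,\HH(\vec U^-)=2\HH(\vec U),\qquad\HH(U_i^+)+\E\,\HH(U_i^-)\le2\HH(U_i),
\]
and also $\E\,\HH(U_i^-+R)\le\HH(U_i+R\mid U_i^+)$. With Lemma~\ref{lem:fibre} and~\eqref{eq:R}, this gives
\begin{equation}\label{eq:super}
\begin{split}
\CC(\vec U^+)+\E\,\CC(\vec U^-)&\le2\CC(\vec U),\\
\BB(\vec U^+)+\E\,\BB(\vec U^-)&\le2\BB(\vec U)+4L/J^3.
\end{split}
\end{equation}
Write $\CC(\vec U)=tL$ and $\CC(\vec U^+)=(t+w)L$. By minimality, $2\Phi(\vec U)\le\Phi(\vec U^+)+\E\,\Phi(\vec U^-)$. As $\psi$ is increasing and concave, \eqref{eq:super} implies
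\[
\frac4{\eta J^3}\ge2\psi(t)-\psi(t+w)-\psi(t-w)\ge\eta e^{-2}w^2.
\]
Thus $w\ll J^{-3/2}$, and so $|w|<\kappa/2$ for large $q$.

Now define $\vec U^\sharp\in\F_q^{2n}$ as follows. Sample $\vec U^+$. Then, independently for each $i$, sample a pair from the distribution of $(U_i,U_i')$ conditioned on having the sum $U_i^+$. The vector $\vec U^\sharp$ has constant coordinate sum, its marginals are those of $\vec U$ taken twice, and
\[
\HH(\vec U^\sharp)=\HH(\vec U^+)+\sum_{i=1}^n\bigl(2\HH(U_i)-\HH(U_i^+)\bigr).
\]
Hence $\CC(\vec U^\sharp)=\CC(\vec U^+)\le2\CC(\vec U)$, and $\BB(\vec U^\sharp)\le\BB(\vec U)$ by~\eqref{eq:B}. If $\nu<4J$, then $\vec U^\sharp$ is admissible and
\[
\Phi(\vec U^\sharp)\le\Phi(\vec U)+2|w|-\kappa<\Phi(\vec U),
\]
which is impossible. This proves the claim. In particular $n\ge LT^2/4$.

\emph{Step 4: extracting the sets.} The sum of the $U_i$ is constant. Since divergence does not increase under maps, independent variables with the same marginals have this sum with probability at least $e^{-\CC(\vec U)}$. By Fourier inversion and~\eqref{eq:minimiser},
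\[
\sum_{v\in\F_q}\prod_{i=1}^n|\widehat U_i(v)|\ge q^{1-5\eta}Q_k(\cX).
\]
By~\eqref{eq:B} and~\eqref{eq:minimiser}, at least half of the indices satisfy $\HH(U_i+R)-\HH(U_i)\le4\eta L$. Applying the H\"older inequality to these, we find a variable $U$ with
\[
\HH(U+R)-\HH(U)\le4\eta L\mand\sum_{v\in\F_q}|\widehat U(v)|^{n/2}\ge q^{1-5\eta}Q_k(\cX).
\]
Let $\cV=\{v:~|\widehat U(v)|^{n/2}\ge1/q\}$, which contains $0$. Then $2\#\cV\ge q^{1-5\eta}Q_k(\cX)$, and $1-|\widehat U(v)|^2\le4L/n\ll T^{-2}$ for $v\in\cV$.

Take $Z$ independent of $U$, and let $Z^*$ be $Z$ conditioned on the value of $Z+U$. Since $R$ contains a copy of $Z$ as a summand, \eqref{eq:HZ} gives
\[
\E\,\HH(Z^*)=\HH(Z)+\HH(U)-\HH(Z+U)\ge\log\#\cX-5\eta L.
\]
Under the conditioning $Z$ is a translate of $-U$, so $\E\,|\widehat{Z^*}(v)|^2\ge|\widehat U(v)|^2$ by the Cauchy inequality. By the Markov inequality we can fix a value of $Z+U$ for which
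\[
\HH(Z^*)\ge\log\#\cX-15\eta L\mand\E_{v\in\cV}\bigl(1-|\widehat{Z^*}(v)|^2\bigr)\ll T^{-2}.
\]
As $1-\cos2\pi z\ge8\|z\|^2$, there is $x_0$ with
\[
\E\,\E_{v\in\cV}\|v(Z^*-x_0)/q\|^2\ll T^{-2}.
\]
Let $\cX'$ be the set of $x\in\cX$ with $\E_{v\in\cV}\|v(x-x_0)/q\|^2\le1/(4T)$. Then $Z^*\in\cX'$ with probability at least $1/2$, whence
\[
\HH(Z^*)\le\log2+\tfrac12\log\#\cX'+\tfrac12\log\#\cX.
\]
Thus $\#\cX'\ge q^{-O(\eta)}\#\cX$. Finally we delete from $\cV$ the columns with mean value above $1/T$. They form at most a quarter of $\cV$, so the row means stay below $1/T$.
\end{proof}

\subsection{Increasing the correlation}
We turn to Theorem~\ref{thm:duality}. We may assume $\eta<1$, and it again suffices to obtain densities $q^{-O(\eta)}$. Let $c_1$, $T$ and $k$ be given by Lemma~\ref{lem:boost} with $\eta^2$ in place of $\eta$, and put $c=c_1/2$. Then $\Delta=\Delta_c/2$ satisfies $\Delta\ge\exp(-T^{1/2})$, so by~\eqref{eq:Tk}
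\begin{equation}\label{eq:Delta k}
(\Delta/2)^{2k}=q^{-o(1)}.
\end{equation}
Passing to a subset of $\cX$ of relative density at least $\Delta$, we may assume that
\begin{equation}\label{eq:pointwise}
\left|\E_{y\in\cY}\,\beta_y\eq(xy)\right|\ge\Delta\qquad\text{for all }x\in\cX.
\end{equation}

Let $\Theta_j$ be the maximum of $Q_k$ over the subsets of $\cX$ of relative density at least $q^{-j\eta^2}$. As $1/q\le\Theta_j\le1$, there is $0\le j\le1/\eta$ with $\Theta_{j+1}\le q^\eta\Theta_j$. Apply Lemma~\ref{lem:boost} to a subset attaining $\Theta_j$. The resulting set $\cX'$ has $Q_k(\cX')\le\Theta_{j+1}$, so
\begin{equation}\label{eq:V large}
\#\cX'\ge q^{-2\eta}\#\cX\mand\#\cV\ge q^{1-2\eta}Q_k(\cX').
\end{equation}

For $x\in\cX'$ we have $|\E_{v\in\cV}\,\eq(vx)|\ge1-2\pi T^{-1/2}\ge1/2$. By~\eqref{eq:pointwise} there are numbers $\gamma_x$ with $|\gamma_x|=1$ such that the function $F(\xi)=\E_{x\in\cX'}\,\gamma_x\eq(\xi x)$ satisfies
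\[
\E_{y\in\cY}\,\E_{v\in\cV}\,|F(y+v)|\ge\Delta/2.
\]
By orthogonality, $\sum_\xi|F(\xi)|^{2k}\le qQ_k(\cX')$. Let $y,y'\in\cY$ and $v,v'\in\cV$ be independent and uniform. The H\"older and Cauchy inequalities give
\[
(\Delta/2)^{2k}\le qQ_k(\cX')\Pr(y+v=y'+v')\le\frac{qQ_k(\cX')}{\#\cV}\Pr(y-y'\in\cV-\cV).
\]
By~\eqref{eq:Delta k} and~\eqref{eq:V large}, there is $y_0$ such that $\cY'=\cY\cap(y_0+\cV-\cV)$ has at least $q^{-3\eta}\#\cY$ elements. The bound on the column means in Lemma~\ref{lem:boost} now shows that
\[
\E_{x\in\cX'}\|(x-x_0)(y-y_0)/q\|^2\le4/T,\qquad y\in\cY'.
\]

\subsection{Concluding the argument}
We rename $\cX'-x_0$ and $\cY'-y_0$ as $\cX$ and $\cY$. The element $0$ can always be lifted to the zero vector, so we remove it from $\cX$ and assume that the remaining set is nonempty. Then
\begin{equation}\label{eq:near one}
\E_{x\in\cX}\|xy/q\|^2\le8/T,\qquad y\in\cY.
\end{equation}

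For a Euclidean lattice $\Gamma$, let $\det\Gamma$ be its covolume in its span, with $\det\{0\}=1$. We need the reverse Minkowski theorem~\cite[Theorem~1.2]{RSD}.

\begin{lem}\label{lem:RM}
If every sublattice of a lattice $\Lambda\subset\R^m$ has determinant at least $1$, then
\[
\sum_{\vec w\in\Lambda}\exp\bigl(-100\pi(\log m+2)^2|\vec w|^2\bigr)\le3/2.
\]
\end{lem}

For $\sigma>0$ put $g_\sigma(\Gamma)=\log\det\Gamma+\sigma\rk\Gamma$. For sublattices of a given lattice we have the standard inequality
\begin{equation}\label{eq:submod}
g_\sigma(\Gamma+\Gamma')+g_\sigma(\Gamma\cap\Gamma')\le g_\sigma(\Gamma)+g_\sigma(\Gamma').
\end{equation}
For $\vec s\in\cX^m$ let $\Lambda(\vec s)=\Z^m+\Z\,\vec s/q$. All its sublattices have determinant at least $1/q$. By~\eqref{eq:submod}, there is a unique largest sublattice $\Gamma_\sigma(\vec s)$ minimising $g_\sigma$. It is primitive, and comparison with $\{0\}$ shows that
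\begin{equation}\label{eq:rank}
\rk\Gamma_\sigma(\vec s)\le L/\sigma.
\end{equation}
Put $f(\vec s)=g_1(\Gamma_1(\vec s))\in[-L,0]$.

For $x\in\cX$, let $\varpi:\Lambda(\vec s,x)\to\Lambda(\vec s)$ delete the last coordinate. Its kernel is generated by the unit vector $\vec e_{m+1}$. Hence $\varpi$ increases neither the determinant nor the rank of a sublattice, and $f(\vec s)\le f(\vec s,x)$.

Take $\vec s$ and $x$ uniformly at random. By the pigeonhole principle there is $m$ with $100L\le m\ll L$ and $\E(f(\vec s,x)-f(\vec s))\le1/100$. Let $\vartheta(\vec s,x)$ be the squared length of the orthogonal projection of $\vec e_{m+1}$ on the span of $\Gamma_1(\vec s,x)$. By the symmetry between the coordinates and~\eqref{eq:rank}, we have $\E\,\vartheta\le1/100$. Call $x$ \emph{good} if
\[
f(\vec s,x)<f(\vec s)+\log2\mand\vartheta(\vec s,x)\le1/2.
\]
For $y\in\cY$ let $\vec b_y$ be a shortest vector in $\Z^m+y\vec s/q$. By~\eqref{eq:near one} and the Markov inequality, we can fix $\vec s$ so that at least half of all $x\in\cX$ are good, and at least half of all $y\in\cY$ satisfy $|\vec b_y|^2\le32m/T$.

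Put $\sigma=\frac14\log T$ and $\Gamma=\Gamma_\sigma(\vec s)$. By minimality, a sublattice of rank $r$ in the quotient $\Lambda(\vec s)/\Gamma$ has determinant at least $e^{-\sigma r}$. By Lemma~\ref{lem:RM}, the number of points of this quotient with squared length at most $32m/T$ is at most
\[
\exp\bigl(O(e^{2\sigma}m(\log m)^2/T)\bigr)=q^{o(1)}.
\]
Hence there is $y_1$ such that, for a proportion $q^{-o(1)}$ of $y\in\cY$, the vector $\vec v_y=\vec b_y-\vec b_{y_1}$ lies in $\Gamma$ and has length at most $L^{1/2}$.

Let $x$ be good and $\Gamma'=\varpi(\Gamma_1(\vec s,x))$. Then
\[
g_1(\Gamma')<f(\vec s)+\log2\le g_1(\Gamma+\Gamma')+\log2,
\]
so $g_1(\Gamma\cap\Gamma')<g_1(\Gamma)+\log2$ by~\eqref{eq:submod}. However, passing from $\Gamma$ to a proper sublattice increases $g_1$ by at least $\log2$. This is clear if the rank is unchanged. Otherwise the increase is at least $\sigma-1$, because $\Gamma$ minimises $g_\sigma$. Therefore $\Gamma\subseteq\Gamma'$.

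Since $\vartheta\le1/2$, every $\vec w$ in the span of $\Gamma_1(\vec s,x)$ satisfies $|w_{m+1}|\le|\varpi(\vec w)|$. So there is $\vec u_x$ in the span of $\Gamma$, with $|\vec u_x|\le1$, such that $(\vec v,\vec u_x\cdot\vec v)\in\Lambda(\vec s,x)$ for all $\vec v\in\Gamma$. As $\vec v_y\equiv(y-y_1)\vec s/q$ modulo $\Z^m$ and $\vec s\ne\vec0$, this forces
\[
\vec u_x\cdot\vec v_y\equiv x(y-y_1)/q\pmod1.
\]
The vectors $L^{1/4}\vec u_x$ and $L^{-1/4}\vec v_y$ form a lift. By~\eqref{eq:rank} its dimension is at most $4L/\log T\le L/(\log L)^c$, which completes the proof.

\section{Proof of Theorem~\ref{thm:roots}}

\subsection{Preliminary transformations}
We first put the lift in a normal form. Let $g=\lceil\exp(L^{1/2})\rceil$ and $\Xi=\{g^i:~0\le i\le L^{1/2}\}$. Label the rows and columns of the matrix $(\vec u_x\cdot\vec v_y)$ by $x-x_0$ and $y-y_0$. Add a new row and a new column for each label in $\Xi$. Choose the new entries in $[-1/2,1/2]$ so that the entry with labels $\xi,\xi'$ is always congruent to $\xi\xi'/q$ modulo $1$.

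Using $2\#\Xi$ more coordinates, we can write the enlarged matrix as a matrix of inner products of vectors of length at most $\rho$, where $\rho\asymp L^{1/4}$. Project the column vectors on the span of the row vectors, and then the row vectors on the span of the new column vectors. Both families now span the same space, of dimension $n$ with $1\le n=o(L)$.

All inner products lie in $q^{-1}\Z$, so the row vectors generate a lattice. Pairing with the column labelled $1$ and multiplying by $q$ gives a homomorphism from this lattice onto $\F_q$, which sends each row vector to its label. Choose a basis of the lattice in which this homomorphism is $\vec x\mapsto\omega x_1$, where $\omega\in\F_q^*$. A column vector with label $\xi$ then acts on the lattice as
\begin{equation}\label{eq:pairing}
\langle\vec x,\vec y\rangle=\frac{x_1y_1}q+x_2y_2+\ldots+x_ny_n
\end{equation}
for some $\vec y\in\Z^n$ with $y_1\equiv\omega\xi\pmod q$.

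We have obtained two copies $E$ and $E^*$ of $\Q^n$, with Euclidean norms dual to each other under~\eqref{eq:pairing}, such that:
\begin{itemize}
\item[(i)] both $E$ and $E^*$ are spanned by integer vectors of length at most $\rho$;
\item[(ii)] each $x\in\cX$ is represented by an integer vector $\vec x\in E$ with $|\vec x|\le\rho$ and $x\equiv x_0+\omega x_1\pmod q$;
\item[(iii)] these representatives are distinct modulo every prime $\ell>2g$.
\end{itemize}
To check (iii), suppose that $\vec x-\vec x'=\ell\vec w$ with $\vec w\in\Z^n$ and $x\ne x'$. Then $q\nmid w_1$, and pairing with the new columns gives $\|\xi\omega w_1/q\|\le1/\ell$ for all $\xi\in\Xi$. But the largest $i$ with $g^i\|\omega w_1/q\|\le1/2$ satisfies $i\le L^{1/2}$ and $\|g^i\omega w_1/q\|>1/(2g)$, a contradiction.

In the same way, (ii) and (iii) hold for $\cY$ and $E^*$, with $\omega^{-1}$ in place of $\omega$. The configuration is thus symmetric.

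\subsection{Heights of forms}
We give $E$ a norm at every place $v$ of every number field $K\supseteq\Q(\sqrt q)$. The absolute values $|\cdot|_v$ extend the usual ones on $\Q$. At infinite places we take the Hermitian extension of the Euclidean norm. At finite places we put
\[
|\vec x|_v=\begin{cases}\max\{q^{1/2}|x_1|_v,|x_2|_v,\ldots,|x_n|_v\},&\text{if }v\mid q,\\ \max\{|x_1|_v,\ldots,|x_n|_v\},&\text{otherwise.}\end{cases}
\]
We do the same for $E^*$. These norms define two Hermitian vector bundles over the integers of $\Q(\sqrt q)$, dual to each other under~\eqref{eq:pairing}.

Subspaces and quotients over $\overline\Q$ carry the induced and quotient norms. Let $F$ be such a subquotient. For a form (homogeneous polynomial) $f$ on $F$, let $|f|_v$ be its supremum on the unit ball of $F\otimes\mathbb C_v$. For a nonzero vector or form $z$ defined over $K$, put
\[
\hgt(z)=\prod_v|z|_v^{[K_v:\Q_v]/[K:\Q]}.
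\]
Let $r(F)$ be the infimum of $r>0$ such that $r^{\deg f}\hgt(f)\ge1$ for all nonzero forms $f$ on $F$ with algebraic coefficients.

\begin{lem}\label{lem:transfer}
If $\dim F\le n$ and all nonzero algebraic vectors of $F$ have height at least $\rho$, then the dual space satisfies $r(F^*)\le2n/\rho$.
\end{lem}

\begin{proof}
We may assume $d=\dim F\ge1$. Let $\zeta_1$ be the infimum of the heights of nonzero vectors of $F$. Let $\zeta_d^*$ be the infimum of $h$ such that the vectors of height at most $h$ are Zariski dense in $F^*$. The absolute transference theorem of Balla\"y~\cite[Theorem~1.7]{Bal} states that
\[
\log(\zeta_1\zeta_d^*)\le\sum_{1\le i<d}\frac1i<\log(2d).
\]
So a nonzero form $f$ on $F^*$ does not vanish at some vector of height at most $2n/\rho$. The product formula for its value there gives $(2n/\rho)^{\deg f}\hgt(f)\ge1$.
\end{proof}

\begin{lem}\label{lem:hyperplane}
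If $F_0$ is a hyperplane in $F$ and the line $F/F_0$ has a nonzero vector of height at most $\rho$, then $r(F)^2\le r(F_0)^2+\rho^2$.
\end{lem}

\begin{proof}
Let $z$ be a linear form with kernel $F_0$, so that $\hgt(z)\ge1/\rho$. Write a nonzero form of degree $k$ as $f=z^jf_1$, where the restriction $f_0$ of $f_1$ to $F_0$ is nonzero. At finite places, $|f|_v\ge|z|_v^j|f_0|_v$ by the Gauss lemma.

Put $r^2=r(F_0)^2+\rho^2$, $s=r(F_0)/r$ and $t=\rho/r$. At an infinite place, take unit vectors $\vec w\in F_0$ and $\vec w'\perp F_0$, and apply the maximum principle to $\zeta\mapsto f_1(s\vec w+t\zeta\vec w')$ on $|\zeta|\le1$. This gives
\[
|f|_v\ge t^js^{k-j}|z|_v^j|f_0|_v,
\]
which also holds when $F_0=0$, as then $j=k$. Multiplying over all places, we get $\hgt(f)\ge r^{-k}$.
\end{proof}

The next lemma depends in an essential way on $q$ being prime.

\begin{lem}\label{lem:dichotomy}
We have $\min\{r(E),r(E^*)\}\le2n/\rho+n^{1/2}\rho$.
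\end{lem}

\begin{proof}
Let $F\subseteq E$ be a subspace defined over $\Q$, of the largest dimension subject to $r(F)^2\le\rho^2\dim F$. Then $E/F$ has no nonzero algebraic vector of height at most $\rho$. Indeed, the conjugates of such a vector have the same height, and heights do not increase in quotients. Adjoining the conjugates to $F$ one at a time and using Lemma~\ref{lem:hyperplane}, we would contradict the maximality of $F$.

Suppose first that some $\vec w\in F\cap\Z^n$ has $q\nmid w_1$. Subtracting a multiple of $\vec w$ from any integer vector, we can make its first coordinate divisible by $q$. So the image of any integer vector in $E/F$ has norm at most $1$ at all finite places. By (i), $E/F$ is spanned by vectors of height at most $\rho$. Hence $F=E$ and $r(E)\le n^{1/2}\rho$.

Otherwise $q\mid w_1$ for all $\vec w\in F\cap\Z^n$. A basis of $F\cap\Z^n$ is then orthonormal at every finite place, and it has integer pairings with the integer vectors of $E^*$. By (i), the space $E^*/F^\perp=F^*$ is spanned by vectors of height at most $\rho$. Also $F^\perp=(E/F)^*$, so $r(F^\perp)\le2n/\rho$ by Lemma~\ref{lem:transfer}. Repeated use of Lemma~\ref{lem:hyperplane} gives $r(E^*)^2\le(2n/\rho)^2+n\rho^2$.
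\end{proof}

Recall that $n=o(L)$ and $\rho^2\ll L^{1/2}$. By Lemma~\ref{lem:dichotomy} and symmetry we may assume that
\begin{equation}\label{eq:full}
\rho\,r(E^*)=o(L).
\end{equation}
We now suppose that $\#\cX>M^{1/2}q^\varepsilon$, where $\varepsilon<1$, and derive a contradiction.

\subsection{A lower bound for a determinant}
Each $x\in\cX$ satisfies $x^2=am+b$ with $1\le m\le M$, where $a$ and $b$ are fixed. By (ii), it gives a point $(\vec x,m)\in\Z^{n+1}$ with
\begin{equation}\label{eq:congr}
x_1^2\equiv a_0+a_1x_1+a_2m\pmod q
\end{equation}
for some fixed integers $a_0,a_1,a_2$. Let $\cS$ be the set of these points. Put
\[
\tau=\lceil64/\varepsilon\rceil,\qquad D_0=\tau^2n,\qquad R=\binom{D_0+n+1}{n+1}=q^{o(1)},
\]
and fix a prime $\ell$ with $M^{1/2}q^{\varepsilon/2}\le\ell\le2M^{1/2}q^{\varepsilon/2}$.

Give the variables $x_i$ weight $1$ and the variable $m$ weight $2$. Let $V_D$ be the space of functions on $\cS$ given by real polynomials of weighted degree at most $D$. Write
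\[
h(D)=\dim V_D\mand\Sigma(D)=\sum_{t\ge1}h(D-t),
\]
where $h(D)=0$ for $D<0$. Note that $h(D_0)\le R$.

For $s\in\cS$, let $\vec f_s$ be the vector of values at $s$ of an orthonormal basis of $V_{D_0}\subseteq\R^{\cS}$. We first arrange that
\begin{equation}\label{eq:leverage}
|\vec f_s|^2\le\frac1{4\ell R},\qquad s\in\cS,
\end{equation}
by removing outliers in the spirit of Dunagan and Vempala~\cite{DV}, see also Forster~\cite{For}.

By (i), there are $n$ independent linear forms $q\langle\cdot,\vec y\rangle$ whose values on $\cS$ are integers of size at most $q^2$. Consider the integer matrix of values on $\cS$ of all monomials of weighted degree at most $D_0$ in these forms and $m$. The product $\Psi$ of the squares of its nonzero singular values is a positive integer with $\log\Psi\ll RD_0L=q^{o(1)}$. Deleting a point $s$ either lowers the rank or multiplies $\Psi$ by $1-|\vec f_s|^2$.

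Delete points violating~\eqref{eq:leverage} one at a time, recomputing the $\vec f_s$ after each deletion. The process stops after at most $\ell q^{o(1)}<\#\cX$ steps. From now on $\cS$ is the nonempty set that remains, and $V_D$, $h(D)$, $\Sigma(D)$ refer to this set.

\begin{lem}\label{lem:lower}
For each $0\le D\le D_0$ there is a set $\cS_D\subseteq\cS$ of $h(D)$ points such that every basis $(f_i)$ of $V_D$ consisting of integer-valued functions satisfies
\[
\left|\det(f_i(s))_{i\le h(D),\,s\in\cS_D}\right|\ge\ell^{\Sigma(D)}.
\]
\end{lem}

\begin{proof}
Let $\Lambda_D=V_D\cap\Z^{\cS}$. This lattice is primitive, so its image $\overline\Lambda_D$ in $\F_\ell^{\cS}$ has dimension $h(D)$. Choose a set $\cS^*\subseteq\cS$ of at most $R$ points such that restriction to $\cS^*$ is injective on $\overline\Lambda_{D_0}$.

Let $\varphi=c_0+c_1x_1+\ldots+c_nx_n$, with independent uniform coefficients in $\{0,\ldots,\ell-1\}$, and let $\cS_\varphi=\{s\in\cS:~\ell\mid\varphi(s)\}$. By (iii), the events $s\in\cS_\varphi$ are pairwise independent, each of probability $1/\ell$. We have $\sum_{s\in\cS}\vec f_s\vec f_s^{\,t}=I$, so~\eqref{eq:leverage} gives, for the Hilbert--Schmidt norm,
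\[
\E\,\biggl\|\ell\sum_{s\in\cS_\varphi}\vec f_s\vec f_s^{\,t}-I\biggr\|_{\mathrm{HS}}^2=(\ell-1)\sum_{s\in\cS}|\vec f_s|^4\le\frac14.
\]
With probability at least $3/4$ the sum over $\cS_\varphi$ is therefore invertible, which means that restriction to $\cS_\varphi$ is injective on $V_{D_0}$. As $R/\ell=o(1)$, we can fix such a $\varphi$ for which also $\cS_\varphi\cap\cS^*=\emptyset$. Choose $\cS_D\subseteq\cS_\varphi$ so that the restriction $V_D\to\R^{\cS_D}$ is bijective.

Consider the chain
\[
\Lambda_D\supseteq\varphi\Lambda_{D-1}\supseteq\varphi^2\Lambda_{D-2}\supseteq\ldots.
\]
Since $\varphi$ is a unit modulo $\ell$ on $\cS^*$, the image of $\varphi^t\Lambda_{D-t}$ in $\overline\Lambda_D$ has dimension $h(D-t)$. Hence we can choose $h(D)$ elements of $\Lambda_D$ which reduce to a basis of $\overline\Lambda_D$, with $h(D-t)$ of them in $\varphi^t\Lambda_{D-t}$ for every $t$. Their determinant on $\cS_D$ is divisible by $\ell^{\Sigma(D)}$, and they generate a sublattice of index prime to $\ell$. Thus the determinant of a basis of $\Lambda_D$ is a nonzero multiple of $\ell^{\Sigma(D)}$, and the lemma follows.
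\end{proof}

\subsection{An upper bound for the determinant}
Fix $0\le D\le D_0$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] If monomials of weighted degree at most $D$ form a basis of $V_D$, then at most $h(D-t)$ of them are divisible by a given monomial of weighted degree $t$.
\end{itemize}
Indeed, the quotients are linearly independent elements of $V_{D-t}$.

Order the pairs $(k,j)$ of nonnegative integers with $k+2j\le D$ lexicographically. Let $A_k$ be the space of real forms of degree $k$ in $\vec x$. Let $I_{k,j}$ consist of those $f\in A_k$ for which $fm^j$ agrees on $\cS$ with an element of the sum of the spaces $A_{k'}m^{j'}$ over the earlier pairs. This subspace is defined over $\Q$. The numbers $\nu_{k,j}=\dim A_k/I_{k,j}$ have sum $h(D)$. Choosing monomial bases of these quotients and using $(*)$, we get
\begin{equation}\label{eq:half}
\sum_{k,j}j\nu_{k,j}\le\sum_{t\ge1}h(D-2t)\le\Sigma(D)/2.
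\end{equation}

For a form $f$ of degree $k$ with coefficients $f_\bmu$ in orthonormal coordinates, put
\[
\|f\|_B^2=\sum_\bmu\frac{\bmu!}{k!}f_\bmu^2,\qquad\text{where }\bmu!=\mu_1!\cdots\mu_n!.
\]
By the Cauchy inequality, $\|f\|_B$ is at least the supremum of $|f|$ on the complex unit ball. Give $A_k$ the norm $\rho^k\|f\|_B$, and $A_k/I_{k,j}$ the quotient norm.

Returning to the integer coordinates, let $\cA_k\subset A_k$ be the lattice spanned by the forms $q^{-\lfloor\mu_1/2\rfloor}\vec x^\bmu$. Let $\Omega_{k,j}$ be the covolume of its image in $A_k/I_{k,j}$.

If $f\in\cA_k$, then $fm^j$ becomes integer-valued on $\cS$ after adding terms from earlier pairs. Indeed, by~\eqref{eq:congr} it suffices to replace each factor $x_1^2/q$ by $(x_1^2-a_0-a_1x_1-a_2m)/q$. Bases of the images of the lattices $\cA_k$ thus yield an integer-valued basis of $V_D$.

Orthonormal bases of the spaces $A_k/I_{k,j}$ yield a second basis of $V_D$, made of functions $fm^j$ bounded by $M^j$ on $\cS$. The transition matrix between the two bases is block triangular, with diagonal blocks of determinant $\pm\Omega_{k,j}$. So Lemma~\ref{lem:lower} and~\eqref{eq:half} give
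\begin{equation}\label{eq:compare}
\ell^{\Sigma(D)}\le h(D)!\,M^{\Sigma(D)/2}\prod_{k,j}\Omega_{k,j}.
\end{equation}

\begin{lem}\label{lem:upper}
We have
\[
\sum_{k,j}\log\Omega_{k,j}\le h(D)\log(qR)+n\sum_{t\ge1}h(D-t)\log t.
\]
\end{lem}

\begin{proof}
Identify the dual of $A_k$ with the forms of degree $k$ on $E^*$, so that the form $\langle\vec x,\cdot\rangle^k$ acts as $f\mapsto k!f(\vec x)$. The dual norm of a form $f^*$ is then $k!\rho^{-k}\|f^*\|_B$. By~\eqref{eq:pairing}, $\vec x^\bmu$ pairs with $\vec y^\bmu$ to give $\bmu!\,q^{\mu_1}$, and with other monomials to give $0$. Hence the dual lattice $\cA_k^\vee$ is spanned by the forms $q^{-\lceil\mu_1/2\rceil}\vec y^\bmu/\bmu!$, and
\[
\Omega_{k,j}^{-1}=\det\bigl(\cA_k^\vee\cap I_{k,j}^\perp\bigr).
\]

Let $\cA_k'\subseteq\cA_k^\vee$ be spanned by the forms $q^{-\lceil\mu_1/2\rceil}\vec y^\bmu$. A nonzero $f^*\in\cA_k'$ has norm at most $q^{1/2}$ at the places above $q$, and at most $1$ at the other finite places. Therefore
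\[
r(E^*)^{-k}\le\hgt(f^*)\le q^{1/2}\|f^*\|_B.
\]
By~\eqref{eq:full}, the dual norm of $f^*$ is at least
\[
q^{-1/2}\frac{k!}{(\rho\,r(E^*))^k}\ge q^{-1/2}\exp(-\rho\,r(E^*))\ge q^{-1}.
\]
The Minkowski theorem now gives $\det(\cA_k'\cap I_{k,j}^\perp)\ge(qR)^{-\nu_{k,j}}$. Hence
\begin{equation}\label{eq:Omega}
\Omega_{k,j}\le(qR)^{\nu_{k,j}}\iota_{k,j},\qquad\text{where }\iota_{k,j}=\bigl[\cA_k^\vee\cap I_{k,j}^\perp:\cA_k'\cap I_{k,j}^\perp\bigr].
\end{equation}

Fix a prime $p$. Write a basis of $\cA_k'\cap I_{k,j}^\perp$ in terms of the above basis of $\cA_k'$. Since this sublattice is primitive, some maximal minor is prime to $p$. Let $\mathcal U_{k,j}$ be the set of its column indices $\bmu$. In terms of the basis of $\cA_k^\vee$, this minor is multiplied by $\prod_{\bmu\in\mathcal U_{k,j}}\bmu!$, and the result is divisible by $\iota_{k,j}$. So the $p$-adic orders satisfy
\[
\operatorname{ord}_p\iota_{k,j}\le\sum_{\bmu\in\mathcal U_{k,j}}\ \sum_{i=1}^n\ \sum_{t=1}^{\mu_i}\operatorname{ord}_pt.
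\]
As the minor is nonzero, the monomials $\vec x^\bmu$ with $\bmu\in\mathcal U_{k,j}$ form a basis of $A_k/I_{k,j}$. The monomials $\vec x^\bmu m^j$, taken over all pairs $(k,j)$, thus form a basis of $V_D$. By $(*)$, at most $h(D-t)$ of them have $\mu_i\ge t$. Therefore
\[
\sum_{k,j}\operatorname{ord}_p\iota_{k,j}\le n\sum_{t\ge1}h(D-t)\operatorname{ord}_pt.
\]
Multiplying by $\log p$, summing over $p$ and using~\eqref{eq:Omega}, we obtain the lemma.
\end{proof}

\subsection{Concluding the argument}
We have $\ell M^{-1/2}\ge q^{\varepsilon/2}$, $h(D)!\le R^{h(D)}$ and $R^2\le q$. So~\eqref{eq:compare} and Lemma~\ref{lem:upper} show that for $0\le D\le D_0$,
\begin{equation}\label{eq:final}
\frac{\varepsilon L}2\sum_{t\ge1}h(D-t)\le2Lh(D)+n\sum_{t\ge1}h(D-t)\log t.
\end{equation}
Put $z=1-1/\tau$ and $\mathfrak S=\sum_{D=0}^{D_0}z^Dh(D)$. Then $\mathfrak S\ge h(0)=1$. Since $h(D)\le\binom{D+n+1}{n+1}$ and $\tau\ge64$, we have
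\[
\sum_{D>D_0-\tau}z^Dh(D)\le\frac{z^{(D_0-\tau)/2}}{(1-z^{1/2})^{n+2}}\le e^{-(\tau n-1)/2}(2\tau)^{3n}\le\frac{\mathfrak S}2.
\]
Multiply~\eqref{eq:final} by $z^D$ and sum over $0\le D\le D_0$. On the left we keep only the terms with $t\le\tau$, for which $z^t\ge1/4$. On the right we use $\sum_tz^t\log t\le\tau^2$. This yields
\[
4L\mathfrak S\le\frac{\varepsilon L}2\cdot\frac\tau4\cdot\frac{\mathfrak S}2\le(2L+\tau^2n)\mathfrak S,
\]
which is impossible since $n=o(L)$. Theorem~\ref{thm:roots} is proved.

\section{Proofs of Theorem~\ref{thm:main} and its corollaries}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume that $q$ is large. Let $c$ be given by Theorem~\ref{thm:duality} with $\eta=\varepsilon/3$.

First suppose that $|\alpha_m|,|\beta_n|\le1$. The terms with $mn=0$ contribute $O(q^{-\varepsilon}\#\cM\,\#\cN)$, so we may set their weights to zero. Fix a quadratic nonresidue $\theta_0$. For $mn\ne0$ we have
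\[
\sum_{x^2=mn}\eq(\lambda x)=\frac12\sum_{\theta\in\{1,\theta_0\}}\ \sum_{x^2=\lambda^2\theta m}\ \sum_{y^2=\theta^{-1}n}\eq(xy).
\]
Thus $W_\lambda(\balpha,\bbeta;\cM,\cN)$ is the mean of two sums as in Theorem~\ref{thm:duality}, taken over the sets
\[
\cX=\{x:~x^2\in\lambda^2\theta\cM\}\mand\cY=\{y:~y^2\in\theta^{-1}\cN\}.
\]
Here $\#\cX\le2\#\cM$ and $\#\cY\le2\#\cN$.

Suppose that one of these sums exceeds $4\Delta_c\#\cM\,\#\cN$ in absolute value. Then $\#\cX\ge\Delta_c\#\cM$ and $\#\cY\ge\Delta_c\#\cN$, and Theorem~\ref{thm:duality} applies. By~\eqref{eq:density}, it gives subsets with more than $M^{1/2}q^{\varepsilon/2}$ and $N^{1/2}q^{\varepsilon/2}$ elements which admit a lift of dimension at most $L/(\log L)^c$. This contradicts Theorem~\ref{thm:roots}. Hence
\[
W_\lambda(\balpha,\bbeta;\cM,\cN)\ll\Delta_c\#\cM\,\#\cN.
\]

For general weights, normalise so that $\|\balpha\|_2^2=\#\cM$ and $\|\bbeta\|_2^2=\#\cN$. The terms with $\max\{|\alpha_m|,|\beta_n|\}>K$ contribute $O(K^{-1}\#\cM\,\#\cN)$. By the previous case, the others contribute $O(K^2\Delta_c\#\cM\,\#\cN)$. Taking $K=\Delta_c^{-1/3}$ proves the theorem with $c/2$ in place of $c$.

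\subsection{Proofs of the corollaries}
We apply Theorem~\ref{thm:main} with $\varepsilon/3$ in place of $\varepsilon$, so that all progressions of length at least $\lfloor q^\varepsilon\rfloor$ satisfy~\eqref{eq:density}. Corollary~\ref{cor:intervals} is then immediate. In what follows, powers of $\log q$ and of $\log(1/\Delta_c)$ are absorbed by decreasing $c$.

Let $\cN$ be such a progression, and fix $\bbeta$ and $\lambda\ne0$. In any progression of length $A$, all but at most $A^{1/2}q^{\varepsilon/3}$ elements $u$ satisfy
\begin{equation}\label{eq:almost all}
\sum_{n\in\cN}\beta_n\sum_{x^2=un}\eq(\lambda x)\ll\|\bbeta\|_2(\#\cN)^{1/2}\Delta_c.
\end{equation}
Otherwise we would contradict Theorem~\ref{thm:main} by taking for $\cM$ the set of exceptions, with suitable weights of modulus $1$.

For Corollary~\ref{cor:freq}, note that $\sum_{x^2=n}\eq(\lambda x)=\sum_{x^2=\lambda^2n}\eq(x)$ for $\lambda\ne0$. We use~\eqref{eq:almost all} with frequency $1$, $A=q$ and $u=\lambda^2$. For the first bound we take $\cN=\{ak+b:~k\le MN\}$ with the weights $\sum_{mn=k}\alpha_m\beta_n$. These are bounded by the divisor function, so their squared norm is $O(MNL^3)$. For the second bound we take $\cN=\{ak+b:~k\le P\}$, weighted by the indicator function of prime $k$.

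For Corollary~\ref{cor:primes}(i), we use~\eqref{eq:almost all} with $\cN=\{k+b:~k\le P\}$, again weighted by the primes, for each $1\le\lambda\le\Delta_c^{-1}$. The union of the exceptional sets has $O(A^{1/2}q^\varepsilon)$ elements. Outside it, the Erd\H os--Tur\'an inequality gives the bound on the discrepancy.

The discrepancy bound in Corollary~\ref{cor:primes}(ii) follows in the same way from Corollary~\ref{cor:intervals}. Finally, the size of the multiset is
\[
\sum_{p_1,p_2\le P}\left(1+\left(\frac{(p_1+b)(p_2+b)}q\right)\right)=\pi(P)^2+\biggl(\sum_{p\le P}\left(\frac{p+b}q\right)\biggr)^2\ge\pi(P)^2.
\]

\end{document}
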